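\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\Cc}{\mathcal C}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Fix}{\operatorname{\mathtt{Fix}}}
\newcommand{\RCP}{\operatorname{\mathtt{RCP}}}
\newcommand{\CC}{\operatorname{\mathtt{C*}}}
\newcommand{\Aa}{\operatorname{\mathtt{C*act}}}
\newcommand{\Sat}{\operatorname{\mathtt{Sat}}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\lt}{\operatorname{lt}}

\begin{document}

\title[Naturality characterises proper actions]{Naturality of Rieffel's Morita equivalence characterises saturated proper actions}
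\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Huef, Kaliszewski, Raeburn and Williams showed that Rieffel's Morita equivalence between a reduced crossed product and a generalised fixed-point algebra is natural, provided the actions owe their properness to a free and proper $G$-space. We prove naturality for all saturated proper actions, with no underlying space, and determine exactly which naturality squares commute without saturation. We then prove a converse. On any sufficiently large category of systems, a functor which is made of fixed multipliers and is naturally isomorphic to the reduced crossed product must be Rieffel's construction, and all the actions in the category must be proper and saturated. If $G$ has the approximation property, functoriality alone forces the same conclusion. For discrete $G$, functoriality alone suffices if and only if $G$ has the invariant translation approximation property with coefficients.
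\end{abstract}

\subjclass[2020]{46L55}
\maketitle

\section{Introduction}

Let $\alpha$ be an action of a locally compact group $G$ on a $C^*$-algebra $A$. Rieffel calls $\alpha$ proper if the elements of a suitable dense subalgebra $A_0$ can be averaged over $G$ \cite{proper}. The averages generate a generalised fixed-point algebra $\Fix A\subset M(A)^\alpha$, and a completion $Z(A)$ of $A_0$ is a Morita equivalence between an ideal of $A\rtimes_{\alpha,r}G$ and $\Fix A$. The action is saturated when this ideal is the whole crossed product. Exel \cite{exel} and Meyer \cite{meyer} later weakened Rieffel's integrability conditions. In both theories $\Fix A$ depends on $A_0$ \cite{meyer,BErieffel}.

There is a preferred $A_0$ when we are given a proper $G$-space $T$ and an equivariant nondegenerate homomorphism $C_0(T)\to M(A)$, and the earlier naturality theorems concern this situation. For free $T$, Kaliszewski, Quigg and Raeburn proved that $Z$ is natural for homomorphisms which respect the maps from $C_0(T)$ \cite{kqr}. An Huef, Kaliszewski, Raeburn and Williams then admitted equivariant right-Hilbert bimodules as morphisms. They showed that $\Fix$ is a functor on the resulting semi-comma category, and that $Z$ is a natural isomorphism from the reduced crossed-product functor $\RCP$ to $\Fix$ \cite[Theorems~3.3 and~3.5]{hkrw}. Buss and Echterhoff replaced freeness of $T$ by saturation of the actions, and also treated full and exotic crossed products \cite[\S6]{BEimp}. They still need $T$, and they showed elsewhere that there are saturated proper actions for which no $T$ exists \cite{BErieffel}. For general proper actions, the survey \cite{survey} judged functoriality to be unlikely because of the dependence on $A_0$.

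Here we find the exact range of validity of the theorem of \cite{hkrw}. Our first main result, Theorem~\ref{thm-nat}, says that $\Fix$ is a functor and $Z$ is a natural isomorphism on the category of all saturated proper actions, even in the wider sense of Exel and Meyer. The subalgebras $A_0$ may be chosen independently of one another, and morphisms need not respect them. The theorem also shows that each non-saturated action is the source of a morphism whose naturality square fails to commute. The proof is short, because we follow Meyer in realising $Z(A)$ as a space of operators. The case of a homomorphism $\theta:A\to M(B)$, with the proper structure on $B$ obtained from that on $A$ through $\theta$, is essentially \cite[Corollary~7.1]{meyer}; see also \cite[\S2]{BErieffel}.

Most of our work goes into the converse, Theorem~\ref{thm-conv}. We consider arbitrary \emph{fixed-point functors} $F$, which select a space of fixed multipliers from each algebra and each bimodule in a way compatible with tensor products. We assume no continuity or integrability, and ask only that the domain of $F$ be large in a sense which covers every semi-comma category. We prove that if $F$ is naturally isomorphic to $\RCP$, by any isomorphism at all, then every action in its domain is proper and saturated and $F=\Fix$. If $G$ has the approximation property of Haagerup and Kraus \cite{hk}, as all amenable and weakly amenable groups do, then the natural isomorphism exists automatically. For these groups, Rieffel's construction, as extended by Exel and Meyer, is the only functorial one. This bears on Rieffel's question of how a generalised fixed-point algebra ought to be defined \cite[\S6]{integrable}.

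We describe our categories in \S\ref{sec-cat}, state the main theorems in \S\ref{sec-fix}, and prove them in \S\ref{sec-proofs}. We do not know whether the natural isomorphism is automatic for every group. In \S\ref{sec-roe} we show that, for a discrete group, it is automatic exactly when the group satisfies a version with coefficients of Roe's invariant translation approximation property. All our results concern reduced crossed products.

\section{The category of proper systems}\label{sec-cat}

We fix a locally compact group $G$ with a left Haar measure and modular function $\Delta$. A \emph{system} is a nonzero $C^*$-algebra $A$ with an action $\alpha$ of $G$; we make no separability assumptions. An \emph{$A$--$B$ bimodule} is a right Hilbert $B$-module $X$ with a nondegenerate left action of $A$ by adjointable operators. When $A$ and $B$ are systems, $X$ is understood to carry a compatible action $u$. Bimodules are assumed to be full only when we say so. As in \cite{hkrw}, the categories $\CC$ and $\Aa(G)$ have $C^*$-algebras and systems as objects, and isomorphism classes of full bimodules as morphisms.

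We write $[S]$ for the closed linear span of $S$, and $\LL^G$ for spaces of equivariant adjointable operators. The multiplier bimodule of $X$ is $M(X)=\LL(B,X)$, and its fixed elements form $M(X)^u=\LL^G(B,X)$.

Suppose that $S$ is an adjointable operator between Hilbert $A$-modules and $X$ is an $A$--$B$ bimodule. \emph{In products of operators we write $S$ for $S\otimes 1_X$}, and we identify $A\otimes_AX$ with $X$ and $L^2(G,E)\otimes_AX$ with $L^2(G,E\otimes_AX)$. For example, $m\in M(X)$ and $n\in M(Y)$ have a product $mn\in M(X\otimes_BY)$. If $X=B$ with left action $\theta:A\to M(B)$, we write $\theta(S)$ for $S\otimes 1$. When two spaces $\mathcal S$, $\mathcal T$ of operators are composable bimodules with inner products of the form $S^*S'$, the equation $(ST)^*(S'T')=T^*(S^*S')T'$ shows that multiplication identifies their balanced tensor product with $[\mathcal S\mathcal T]$. We use this repeatedly.

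We let $G$ act on $L^2(G,X)=L^2(G)\otimes X$ by $(s\cdot h)(t)=u_s(h(s^{-1}t))$. For $s\in G$ and $x\in X$, define $\rho_s\in\LL^G(L^2(G,X))$ and $i(x)\in\LL^G(L^2(G,B),L^2(G,X))$ by
\[
(\rho_sh)(t)=\Delta(s)^{1/2}h(ts),\qquad (i(x)h)(t)=u_t(x)\cdot h(t).
\]
Then $i(x)^*i(x')=i(\langle x,x'\rangle)$, $i(x)i(y)=i(x\otimes y)$ and $\rho_si(x)\rho_s^*=i(u_s(x))$. The reduced crossed products, from which we omit the subscript $r$, are
\[
B\rtimes G=[i(B)\rho(C_c(G))],\qquad X\rtimes G=[i(X)(B\rtimes G)]=[(A\rtimes G)i(X)].
\]
They satisfy $[(X\rtimes G)(Y\rtimes G)]=(X\otimes_BY)\rtimes G$, and define the functor $\RCP$ of \cite[Theorem~3.7]{ekqr}. For $k\in C_c(G,A)$, set
\begin{equation}\label{eq-Tk}
T_kh=\int_G(r\cdot k)\,h(r)\,dr\quad\text{for }h\in C_c(G,A).
\end{equation}
The $T_k$ are precisely the integral operators with kernels $(t,r)\mapsto\alpha_t(\kappa(t^{-1}r))$ for $\kappa\in C_c(G,A)$, and they are dense in $A\rtimes G$ \cite[\S\S3--4]{meyer}.

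Call $a\in A$ \emph{square-integrable} if the map $h\mapsto\int_G\alpha_t(a^*)h(t)\,dt$ on $C_c(G,A)$ extends to an adjointable operator from $L^2(G,A)$ to $A$. Its adjoint $\Lambda(a)\in\LL^G(A,L^2(G,A))$ is given by $(\Lambda(a)c)(t)=\alpha_t(a)c$. (Meyer applies the term to $a^*$.) A \emph{proper system} is a system $A$ together with a dense invariant subalgebra $A_0$ of square-integrable elements such that
\[
\Lambda(a)\Lambda(b)^*\in A\rtimes G\quad\text{for all }a,b\in A_0.
\]
We then put
\[
Z(A)=[\Lambda(A_0)],\qquad I(A)=[Z(A)Z(A)^*],\qquad \Fix A=[Z(A)^*Z(A)].
\]
We have $i(c)\Lambda(a)=\Lambda(ca)$ and $\rho_s\Lambda(a)=\Delta(s)^{1/2}\Lambda(\alpha_s(a))$. Since $zz^*\in A\rtimes G$ for $z\in Z(A)$, the map $s\mapsto\rho_sz$ is norm continuous, and it follows that
\begin{equation}\label{eq-Zmod}
[(A\rtimes G)Z(A)]=Z(A).
\end{equation}
Thus $I(A)$ is an ideal in $A\rtimes G$, $\Fix A$ is a $C^*$-subalgebra of $M(A)^\alpha$, and $Z(A)$ is an $I(A)$--$\Fix A$ imprimitivity bimodule. The subalgebra $\Fix A$ is nondegenerate because $a^*$ lies in the closure of the range of $\Lambda(a)^*$.

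A proper system is \emph{saturated} if $I(A)=A\rtimes G$. The objects of our category $\Sat(G)$ are the saturated proper systems, and the morphisms are all the morphisms in $\Aa(G)$ between the underlying systems. The idea of putting extra structure on the objects and none on the morphisms comes from \cite{hkrw}.

\begin{remark}\label{rem-examples}
An action which is proper in the sense of \cite{proper} gives a proper system with the same $A_0$, and $\Lambda$ identifies Rieffel's bimodule with $Z(A)$ \cite{meyer,BErieffel}. In particular, let $G$ act freely and properly on a nonempty space $T$, and let $\phi:C_0(T)\to M(A)$ be equivariant and nondegenerate. Then the span of $\phi(C_c(T))A\phi(C_c(T))$ makes $A$ a saturated proper system \cite[\S3]{hkrw}. These are the objects of the semi-comma category. Every system $A$ is Morita equivalent to one of them, namely $\K(L^2(G,A))$: restrict functions on $T$ to an orbit, and let $C_0(G)$ act by multiplication.

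The category $\Sat(G)$ also contains the dual actions on the twisted group algebras $C^*(\mathbb R^n,\omega)$. When $\omega$ is not a coboundary, these admit no $\phi$ for any proper space $T$ \cite[\S3]{BErieffel}.
\end{remark}

\section{Fixed-point functors}\label{sec-fix}

For a bimodule $X$ between proper systems $A$ and $B$, we define
\begin{equation}\label{eq-FixX}
\Fix X=[Z(A)^*i(X)Z(B)]=[Z(A)^*(X\rtimes G)Z(B)]\subset M(X)^u.
\end{equation}
The two expressions agree by \eqref{eq-Zmod}. The generators are averages: for $a\in A_0$, $b\in B_0$ and $c\in B$,
\[
\Lambda(a)^*i(x)\Lambda(b)c=\int_Gu_t(a^*\cdot x\cdot b)\cdot c\,dt,
\]
where the integral is a norm limit over the compact subsets of $G$. Since $(X\rtimes G)^*I(A)(X\rtimes G)\subset B\rtimes G$, we have $(\Fix X)^*(\Fix X)\subset\Fix B$. Since $[ZZ^*Z]=Z$ for $Z=Z(A)$ and $Z=Z(B)$, we have
\[
[(\Fix A)(\Fix X)]=\Fix X=[(\Fix X)(\Fix B)].
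\]
So $\Fix X$ is a $\Fix A$--$\Fix B$ bimodule.

\begin{remark}
On the semi-comma category this is the bimodule of \cite[\S3]{hkrw}. Theirs is a corner in the generalised fixed-point algebra of a linking algebra, and hence is the closed span of the averages of the elements $f\cdot x\cdot g$ with $f,g\in C_c(T)$. These include our generators. For fixed $f$ and $g$ the average is norm continuous in $x$, so the two closed spans coincide.
\end{remark}

\begin{thm}\label{thm-nat}
Let $G$ be a locally compact group, let $A$, $B$, $C$ be proper systems, and let ${}_AX_B$ and ${}_BY_C$ be bimodules.
\begin{enumerate}
\item The $(A\rtimes G)$--$\Fix B$ bimodules $Z(A)\otimes_{\Fix A}\Fix X$ and $(X\rtimes G)\otimes_{B\rtimes G}Z(B)$ are isomorphic if and only if
\begin{equation}\label{eq-crit}
(X\rtimes G)I(B)\subset[I(A)(X\rtimes G)].
\end{equation}
For a given $A$, this holds for all $B$ and $X$ if and only if $A$ is saturated.
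\item If $B$ is saturated, then $[(\Fix X)(\Fix Y)]=\Fix(X\otimes_BY)$. If $B$ is not saturated, then $A$, $C$, $X$ and $Y$ can be chosen so that $\Fix X\otimes_{\Fix B}\Fix Y$ is not isomorphic to $\Fix(X\otimes_BY)$.
\item $\Fix$ is a functor from $\Sat(G)$ to $\CC$, and the bimodules $Z(A)$ form a natural isomorphism from $\RCP$ to $\Fix$. The same is true if non-full bimodules are admitted as morphisms in both categories.
\end{enumerate}
\end{thm}

To state the converse, we must say what a rival construction would be. A \emph{category of systems} $\Cc$ is a class of objects, each with an underlying system, in which the morphisms are all the morphisms of $\Aa(G)$ between the underlying systems. Different objects may have the same underlying system. For a $C^*$-algebra $D$, let $\Ind D$ denote $C_0(G,D)$ with the action $\lt$ by left translation. We say $\Cc$ is \emph{large} if every $\Ind D$ with $D\ne0$ underlies an object, and every system is Morita equivalent to an object. By Remark~\ref{rem-examples}, $\Sat(G)$ and all the semi-comma categories are large.

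A \emph{fixed-point functor} $F$ on $\Cc$ assigns a nondegenerate $C^*$-subalgebra $F(A)\subset M(A)^\alpha$ to each object $A$, and a closed subspace $F(X)\subset M(X)^u$ to each full bimodule $X$ between objects $A$ and $B$, so that:
\begin{itemize}
\item[(F1)] $F(X)$ is a full $F(A)$--$F(B)$ bimodule under the operations of $M(X)$, and $F({}_AA_A)=F(A)$;
\item[(F2)] every equivariant bimodule isomorphism $X\to X'$ carries $F(X)$ onto $F(X')$;
\item[(F3)] $[F(X)F(Y)]=F(X\otimes_BY)$.
\end{itemize}
These conditions make $F$ a functor from $\Cc$ to $\CC$. Theorem~\ref{thm-nat} shows that $\Fix$ is an example.

\begin{thm}\label{thm-conv}
Let $G$ be a locally compact group, and let $F$ be a fixed-point functor on a large category of systems $\Cc$. The following are equivalent:
\begin{enumerate}
\item $F$ is naturally isomorphic to $\RCP$;
\item every object $A$ of $\Cc$ has a subalgebra $A_0$ making it a saturated proper system, in such a way that $F(A)=\Fix A$ and $F(X)=\Fix X$ for all objects $A$ and all full bimodules $X$.
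\end{enumerate}
If $G$ has the approximation property, then every such $F$ satisfies both conditions.
\end{thm}

Together the two theorems describe properness without reference to integrals.

\begin{cor}
A system can be made into a saturated proper system if and only if it lies in a large category which carries a fixed-point functor naturally isomorphic to $\RCP$. If $G$ has the approximation property, this happens if and only if it lies in a large category which carries a fixed-point functor.
\end{cor}

\section{Proofs of the main theorems}\label{sec-proofs}

We prove Theorem~\ref{thm-nat} in \S\ref{ss-nat}. For the converse we have to recover Rieffel's bimodule from $F$. Our candidate is the value of $F$ on $L^2(G,A)$, and the compact operators on this candidate form an algebra $R(A)$ of equivariant operators on $L^2(G,A)$ (\S\ref{ss-R}). The problem is to show that $R(A)=A\rtimes G$. One inclusion always holds (\S\ref{ss-lower}). We deduce the other from a natural isomorphism in \S\ref{ss-iso}, and from the approximation property in \S\ref{ss-AP}.

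\subsection{Proof of Theorem~\ref{thm-nat}}\label{ss-nat}

Write $\widehat X=X\rtimes G$. By \eqref{eq-FixX},
\begin{align}
[Z(A)\Fix X]&=[I(A)\widehat XZ(B)],\label{eq-square}\\
[(\Fix X)(\Fix Y)]&=[Z(A)^*\widehat XI(B)\widehat YZ(C)].\label{eq-comp}
\end{align}
The two bimodules in (1) are therefore $[I(A)\widehat XZ(B)]$ and $[\widehat XZ(B)]$. If \eqref{eq-crit} holds, they are equal. If they are isomorphic, then $I(A)$ acts nondegenerately on the second because it does so on the first. Then they are again equal, and multiplying on the right by $Z(B)^*$ gives \eqref{eq-crit}.

If $A$ is saturated, then \eqref{eq-crit} always holds. If $B$ is saturated, then the right-hand side of \eqref{eq-comp} is $\Fix(X\otimes_BY)$. If $A$ is saturated and $X$ is full, then
\[
[(\Fix X)^*(\Fix X)]=[Z(B)^*\widehat X^*\widehat XZ(B)]=\Fix B.
\]
It is immediate from \eqref{eq-FixX} that $\Fix$ respects isomorphisms and that $\Fix({}_AA_A)=\Fix A$. This proves (3).

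Finally, let $B$ be any proper system. The module $W=L^2(G,B)$ is an $S$--$B$ imprimitivity bimodule for the saturated proper system $S=\K(W)$. For the dual ${}_B\widetilde W_S$, condition \eqref{eq-crit} says that $I(B)$ acts nondegenerately on the imprimitivity bimodule $\widetilde W\rtimes G$, and this forces $I(B)=B\rtimes G$. This completes (1). By \eqref{eq-comp}, $[(\Fix W)(\Fix\widetilde W)]$ is the ideal of $\Fix S$ which corresponds to $I(B)$ under the imprimitivity bimodule $[Z(S)^*\widehat W]$. If $B$ is not saturated, this ideal is not full as a Hilbert $\Fix S$-module, whereas $\Fix(W\otimes_B\widetilde W)=\Fix S$. This completes (2). \qed

\subsection{The algebras $R(A)$}\label{ss-R}

For the rest of the section, $F$ is a fixed-point functor on a large category. For each $D$ we choose one object with underlying system $\Ind D$, and give it the same name. A bimodule $X$ between $C^*$-algebras $D$ and $E$ gives an $\Ind D$--$\Ind E$ bimodule $\Ind X=C_0(G,X)$. Its fixed multipliers are the constant functions, and we identify them with $M(X)$.

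\begin{lemma}\label{lem-ind}
We have $F(\Ind E)=E$ and $F(\Ind X)=X$ for every full $D$--$E$ bimodule $X$.
\end{lemma}

\begin{proof}
Write $F_0=F\circ\Ind$, and suppose first that $D=\C$. By (F2), $F_0(X)$ is invariant under the unitaries in $\LL(X)$, and hence under $\LL(X)$. For $x\in X$ and $m,n\in F_0(X)$ we have $xm^*\in\LL(X)$, so $xm^*n\in F_0(X)$. Since $F_0(X)$ is full and $F_0(E)$ is nondegenerate, this gives $X\subset F_0(X)$. If $E$ is unital, then $M(X)=X$ and we have equality.

For general $E$, let $E^+$ be $E$ with a unit adjoined, let $W$ be $E$ viewed as an $E^+$--$E$ bimodule, and let $L=F_0(W)\subset M(E)$. Tensoring the full Hilbert $E^+$-modules $E^+$ and $E\oplus E^+$ with $W$, and using (F3), gives
\[
F_0({}_\C E)=[E^+L],\qquad F_0({}_\C(E\oplus E))=[EL]\oplus[E^+L].
\]
The second space is invariant under the flip, so $[E^+L]=[EL]\subset E$. Thus $F_0({}_\C E)=E$, and fullness gives $F_0(E)=E$.

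For any full ${}_DX_E$ we now have $F_0(X)=[F_0(X)E]\subset X$, with equality when $D=\C$. Hence $X=F_0({}_\C D\otimes_DX)=[DF_0(X)]=F_0(X)$.
\end{proof}

For a system $A$, let $L_A$ be the Hilbert module $L^2(G,A)$, made into a full $\Ind A$--$A$ bimodule by
\[
(g\cdot h)(t)=\alpha_t(g(t))h(t).
\]
When $A$ is an object, we define
\[
Z_F(A)=F(L_A)\subset\LL^G(A,L^2(G,A)),\qquad R(A)=[Z_F(A)Z_F(A)^*].
\]
By (F1), $Z_F(A)$ is an $R(A)$--$F(A)$ imprimitivity bimodule.

Let $X$ be a full bimodule between objects $A$ and $B$. The map which sends $g\otimes h$ to $t\mapsto u_t(g(t))\cdot h(t)$ is an equivariant isomorphism of $\Ind X\otimes_{\Ind B}L_B$ onto $L^2(G,X)=L_A\otimes_AX$. It sends the product of the constant function $x$ and $z\in M(L_B)$ to $i(x)z$. So (F2), (F3) and Lemma~\ref{lem-ind} give
\begin{equation}\label{eq-ZF}
[Z_F(A)F(X)]=[i(X)Z_F(B)].
\end{equation}

\begin{prop}\label{prop-R}
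The assignment $R$ extends to all systems, so that each $R(A)$ is a $C^*$-subalgebra of $\LL^G(L^2(G,A))$ and
\begin{itemize}
\item[(R1)] $[i(A)R(A)]=R(A)$;
\item[(R2)] $[R(A)i(X)R(B)]=[i(X)R(B)]$ for every $A$--$B$ bimodule $X$;
\item[(R3)] $R(B)=[i(X)^*R(A)i(X)]$ if $X$ is an imprimitivity bimodule.
\end{itemize}
With $R(X)=[i(X)R(B)]$, $R$ is a functor from $\Aa(G)$ to $\CC$, and the bimodules $Z_F(A)$ form a natural isomorphism from $R$ to $F$ on $\Cc$.
\end{prop}

\begin{proof}
For objects, (R1) is \eqref{eq-ZF} with $X=A$. For a full bimodule between objects, \eqref{eq-ZF} gives $[R(A)i(X)Z_F(B)]=[i(X)Z_F(B)]$, and (R2) follows.

For a general system $A$, choose an object $A'$ and an $A'$--$A$ imprimitivity bimodule $W_A$, and put $R(A)=[i(W_A)^*R(A')i(W_A)]$. Since $[i(W_A)i(W_A)^*]=i(A')$, this is a $C^*$-algebra which satisfies (R1) and
\[
[i(W_A)R(A)]=[R(A')i(W_A)].
\]
Given a full $A$--$B$ bimodule $X$, take (R2) for the $A'$--$B'$ bimodule $W_A\otimes_AX\otimes_B\widetilde W_B$ and multiply it on the right by $i(W_B)$. The result is
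\[
[i(W_A)R(A)i(X)R(B)]=[i(W_A)i(X)R(B)],
\]
and multiplying on the left by $i(W_A)^*$ gives (R2) for $X$. An arbitrary $X$ is a direct summand of the full bimodule $X\oplus(H\otimes B)$, where $H\neq0$ carries a nondegenerate covariant representation of $A$. So (R2) holds in general.

If two choices for $A$ give algebras $R$ and $R'$, then (R2) with $X=A$ gives $[RR']=R'$ and $[R'R]=R$. Taking adjoints shows that $R=R'$. So the definition is independent of the choices. In particular it extends the original one, and (R3) follows on taking $W_B=W_A\otimes_AX$. The last sentence of the proposition follows from (R1), (R2) and \eqref{eq-ZF}.
\end{proof}

For an equivariant nondegenerate homomorphism $\theta:A\to M(B)$, (R2) says that
\begin{equation}\label{eq-hom}
[\theta(R(A))R(B)]=R(B)=[R(B)\theta(R(A))].
\end{equation}

\subsection{The crossed product is contained in $R(A)$}\label{ss-lower}

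Equation \eqref{eq-hom} produces only multipliers of $R(B)$. To produce elements we need some continuity, and we have to extract it from (R2).

\begin{lemma}\label{lem-ideal}
Let $J$ be a nonzero invariant ideal in a system $B$.
\begin{enumerate}
\item If $\kappa:B\to M(J)$ is the canonical map, then $[i(J)\kappa(R(B))]=R(J)$.
\item If $\theta,\theta':A\to M(B)$ are equivariant nondegenerate homomorphisms with $(\theta(a)-\theta'(a))B\subset J$ for all $a\in A$, then
\[
(\theta(x)-\theta'(x))R(B)\subset[i(J)R(B)]\quad\text{for all }x\in R(A).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply $\kappa$ to (R2) for the bimodule ${}_JJ_B$. This gives $[R(J)i(J)\kappa(R(B))]=[i(J)\kappa(R(B))]$, and the left-hand side is $R(J)$ by (R1) and \eqref{eq-hom}.

For (2), let $X=\{(b,b')\in B\oplus B:b-b'\in J\}$, which is an $A$--$B$ bimodule with left action $\theta\oplus\theta'$. The operator $x$ acts on $L^2(G,X)$ as the restriction of $\theta(x)\oplus\theta'(x)$. For $b\in B$ and $y\in R(B)$, (R2) says that $x\,i((b,b))y\in[i(X)R(B)]$. Composing with the bounded map $(h,h')\mapsto h-h'$ from $L^2(G,X)$ to $L^2(G,B)$ gives $(\theta(x)-\theta'(x))i(b)y\in[i(J)R(B)]$. Now use (R1).
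\end{proof}

\begin{lemma}\label{lem-seq}
If $\theta:A\to M(B)$ is an equivariant nondegenerate homomorphism, then $i(B)\theta(R(A))\subset R(B)$.
\end{lemma}

\begin{proof}
Consider the system
\[
C=\{(a,(c_n))\in A\oplus\ell^\infty(\N,M(B)):(c_n-\theta(a))_n\in c_0(\N,B)\}
\]
and its ideal $J=0\oplus c_0(\N,B)$. Define equivariant nondegenerate homomorphisms $\epsilon:C\to A$ and $\epsilon_n:C\to M(B)$ by $\epsilon(a,c)=a$, $\epsilon_n(a,c)=c_n$ for $n\in\N$, and $\epsilon_\infty=\theta\circ\epsilon$. For $x\in R(C)$ write $x_n=\epsilon_n(x)$. Fix $x,y\in R(C)$.

Each sequence $m:\N\to\N\cup\{\infty\}$ with $m(n)\to\infty$ gives an equivariant nondegenerate endomorphism $r_m$ of $C$ such that $\epsilon\circ r_m=\epsilon$ and $\epsilon_n\circ r_m=\epsilon_{m(n)}$. These all agree modulo $J$, and every $z\in[i(J)R(C)]$ satisfies $\|\epsilon_n(z)\|\to0$. Applying Lemma~\ref{lem-ideal}(2) to $m$ and the constant sequence $\infty$, we find that $\|(x_{m(n)}-x_\infty)y_n\|\to0$. Since the sequence $m$ is arbitrary, it follows that
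\begin{equation}\label{eq-double}
\|(x_k-x_\infty)y_n\|\to0\quad\text{as }\min(k,n)\to\infty.
\end{equation}
Indeed, otherwise there would be $k_j\to\infty$ and $n_1<n_2<\cdots$ along which these norms are bounded away from $0$, and we could take $m(n_j)=k_j$ and $m(n)=\infty$ for all other $n$.

Next, $y_n\to y_\infty$ strongly on $L^2(G,B)$. To see this, note that $\epsilon_n(h)b\to\epsilon_\infty(h)b$ for all $h\in L^2(G,C)$ and $b\in B$, that $y_n(\epsilon_n(h)b)=\epsilon_n(yh)b$, and that the vectors $\epsilon_\infty(h)b$ span a dense subspace. The norm is lower semicontinuous for strong convergence, so \eqref{eq-double} implies that $x_ky_\infty\to x_\infty y_\infty$ in norm.

Let $b\in B$. Lemma~\ref{lem-ideal}(1), applied to the $k$th copy of $B$ in $C$, shows that $i(b)x_k\in R(B)$, and $y_\infty$ multiplies $R(B)$ by \eqref{eq-hom}. So $i(b)x_\infty y_\infty\in R(B)$. Thus $i(B)\theta(\epsilon(R(C)))\subset R(B)$. We finish by multiplying on the right by $\theta(R(A))$ and using \eqref{eq-hom} for $\epsilon$ and for $\theta$.
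\end{proof}

\begin{prop}\label{prop-lower}
For every system $A$ we have
\begin{equation}\label{eq-lower}
A\rtimes G\subset R(A)=[(A\rtimes G)R(A)],
\end{equation}
and the inclusion is an equality if $A=\Ind D$. For every $A$--$B$ bimodule $X$,
\begin{equation}\label{eq-compact}
R(A)i(X)\subset[i(X)R(B)].
\end{equation}
\end{prop}

\begin{proof}
Let $\ev_s:\Ind D\to D$ be evaluation at $s$, and let $\lambda$ be the left regular representation. An equivariant operator $x$ on $L^2(G,\Ind D)$ satisfies $\ev_s(x)=\lambda_s\ev_e(x)\lambda_s^*$, so $\ev_e$ is injective on such operators. By inspection of kernels, $\ev_e$ maps $(\Ind D)\rtimes G$ onto $\K(L^2(G,D))$.

Take $D=\C$. Then $H=\ev_e(Z_F(C_0(G)))$ is a nonzero closed subspace of $\LL(\C,L^2(G))=L^2(G)$, and $\ev_e(R(C_0(G)))=\K(H)$. By (R1), $H$ is invariant under multiplication by $C_0(G)$. Right translation by $s$ is an automorphism $\theta$ of the system $C_0(G)$, and it preserves $R(C_0(G))$ by (R3). Since $\ev_e\circ\theta=\ev_s$, the subspace $H$ is also $\lambda$-invariant. Hence $H=L^2(G)$, and $R(C_0(G))=C_0(G)\rtimes G$.

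Now suppose that there is an equivariant nondegenerate homomorphism $\theta:C_0(G)\to M(A)$. Then $A\rtimes G=[i(A)\theta(R(C_0(G)))]$, and \eqref{eq-lower} follows from Lemma~\ref{lem-seq}, \eqref{eq-hom} and (R1). Every system is Morita equivalent to one of this kind, so (R3) gives \eqref{eq-lower} in general. When $A=\Ind D$, \eqref{eq-lower} shows that $\ev_e(R(A))$ consists of compact operators, and hence $R(A)=A\rtimes G$. Finally,
\[
R(A)i(X)\subset[R(A)(A\rtimes G)i(X)]=[R(A)i(X)(B\rtimes G)]\subset[R(A)i(X)R(B)],
\]
and (R2) gives \eqref{eq-compact}.
\end{proof}

\subsection{Using a natural isomorphism}\label{ss-iso}

Morphisms in $\CC$ are isomorphism classes, so a natural isomorphism comes with no compatibility between the bimodule isomorphisms in its various squares. We get round this by passing to systems with the following property, which is a $C^*$-algebraic analogue of strict outerness (compare \cite{vaes}).

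\begin{lemma}\label{lem-outer}
Every unital system $A$ is an equivariant quotient of a unital system $B$ such that only scalars in $\LL^G(L^2(G,B))$ commute with $i(B)$.
\end{lemma}

\begin{proof}
Take a covariant representation $(\pi,v^1)$ of $A$ on $V_1$ with $\pi$ unital, faithful and of infinite multiplicity. Let $V_0=\C\oplus L^2(G)$, and let $G$ act on $V=(V_0\otimes\ell^2)\oplus V_1$ by $v=((1\oplus\lambda)\otimes1)\oplus v^1$. Put
\[
B=\C1+(0\oplus\pi(A))+\K(V),\qquad\beta=\Ad v.
\]
Compressing to $V_1$ modulo the compact operators maps $B$ equivariantly onto $A$.

We represent $\LL(L^2(G,B))$ faithfully on $L^2(G,V)$. Then $i(b)=U(1\otimes b)U^*$, where $(Uh)(t)=v_th(t)$. Suppose that $m$ is equivariant and commutes with $i(B)$. Since $\K(V)\subset B$, we have $m=U(m_0\otimes1)U^*$ for some operator $m_0$ on $L^2(G)$.

For $g,k\in L^2(G)$, the slice $\langle g\otimes1,m(k\otimes1)\rangle$ belongs to $B$. Its restriction to $V_0\otimes\ell^2$ has the form $b_0\otimes1$ and is also a compact perturbation of a scalar, so $b_0$ is a scalar. Hence $U(m_0\otimes1)U^*=m_1\otimes1$ on $L^2(G)\otimes V_0$ for some $m_1$. The summand $\C$ of $V_0$ shows that $m_1=m_0$. The summand $L^2(G)$ then shows that $m_0$ commutes with multiplication by the coefficients of $\lambda$, and hence with multiplication by every bounded continuous function. Thus $m_0\otimes1$ commutes with $U$, and $m=m_0\otimes1$. Equivariance now says that $m_0$ also commutes with $\lambda(G)$, so $m_0$ is a scalar.
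\end{proof}

\begin{prop}\label{prop-iso}
If $F$ is naturally isomorphic to $\RCP$, then $R(A)=A\rtimes G$ for every system $A$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop-R}, $\RCP$ and $R$ are naturally isomorphic on $\Cc$. The forgetful functor $\Cc\to\Aa(G)$ is an equivalence, so they are naturally isomorphic on $\Aa(G)$. Let $N_A$ be $(A\rtimes G)$--$R(A)$ imprimitivity bimodules which implement such an isomorphism.

Pointwise multiplication and $\lambda$ make $S_D=L^2(G,D)$ into a $((\Ind D)\rtimes G)$--$D$ imprimitivity bimodule, naturally in $D$. Since $R\circ\Ind=\RCP\circ\Ind$ by Proposition~\ref{prop-lower}, the bimodules
\[
Q_D=\widetilde S_D\otimes N_{\Ind D}\otimes S_D
\]
form a natural automorphism of the identity functor on $\CC$.

For a system $(B,\beta)$, we can identify $L_B\rtimes G\cong L_B\otimes_B(B\rtimes G)$ with $L^2(G,B\rtimes G)$. Then $g\in\Ind B$ and $s\in G$ act on the left by sending $h$ to the functions $i(\beta_t(g(t)))h(t)$ and $\rho_sh(s^{-1}t)$ of $t$. The unitary which replaces $h(t)$ by $\rho_t^*h(t)$ converts these into $i(g(t))h(t)$ and $h(s^{-1}t)$. Therefore $L_B\rtimes G\cong S_B\otimes_B(B\rtimes G)$, and hence $R(L_B)\cong S_B\otimes_BR(B)$ by \eqref{eq-lower}. The naturality square for $L_B$ now gives
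\begin{equation}\label{eq-N}
N_B\cong Q_B\otimes_BR(B)\quad\text{as $B$--$R(B)$ bimodules.}
\end{equation}

Let $A$ be unital, and take $q:B\to A$ as in Lemma~\ref{lem-outer}. Since $Q_\C\cong\C$, naturality of $Q$ for $\C\to B$ shows that $Q_B\cong B$ as a right Hilbert module. So $Q_B$ is given by an automorphism $\theta$ of $B$. Naturality of $Q$ for the automorphism $\beta_s$ provides a unitary $w_s\in B$ with $\theta\circ\beta_s=\Ad w_s\circ\beta_s\circ\theta$.

By \eqref{eq-N} we may take $N_B=R(B)$, with the left action given by an isomorphism $\Psi:B\rtimes G\to R(B)$ such that $\Psi(i(b))=i(\theta(b))$. By \eqref{eq-lower}, $M(R(B))\subset\LL^G(L^2(G,B))$. The unitaries $\Psi(\rho_s)$ and $i(w_s)\rho_s$ implement the same automorphism of $i(B)$, so by Lemma~\ref{lem-outer} they differ by a scalar. In particular $\Psi(\rho_s)\in M(B\rtimes G)$. For $z\in B\rtimes G\subset R(B)$, the function $s\mapsto\Psi(\rho_s)z$ is norm continuous, so for $f\in C_c(G)$ we have
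\[
\Psi(i(b)\rho(f))z=i(\theta(b))\int_Gf(s)\Psi(\rho_s)z\,ds\in B\rtimes G.
\]
Thus $R(B)(B\rtimes G)\subset B\rtimes G$, and \eqref{eq-lower} gives $R(B)=B\rtimes G$.

The left action on $\RCP(q)$ has range equal to the algebra of compact operators. This property survives tensoring on either side with imprimitivity bimodules, so by naturality of $N$ it holds for $R(q)$. In other words, $R(A)=q(R(B))=A\rtimes G$. The nonunital case follows on applying Lemma~\ref{lem-ideal}(1) to the ideal $A$ in $A^+$.
\end{proof}

\subsection{Using the approximation property}\label{ss-AP}

We recall what we need from \cite[\S1]{hk} and \cite{jolissaint}. The space $M_0A(G)$ of completely bounded multipliers of the Fourier algebra $A(G)$ consists of the functions $\varphi$ for which there are bounded continuous maps $\xi,\eta$ from $G$ to a Hilbert space $H$ with
\begin{equation}\label{eq-HS}
\varphi(t^{-1}r)=\langle\xi(t),\eta(r)\rangle\quad\text{for all }t,r\in G.
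\end{equation}
(Our inner products are linear in the second variable.) The norm of $\varphi$ is the infimum of $\|\xi\|_\infty\|\eta\|_\infty$. This space is the dual of a completion of $L^1(G)$, and $G$ has the \emph{approximation property} if $1$ is in the weak* closure of $A(G)$, or equivalently of $A(G)\cap C_c(G)$.

Define $V_\eta:L^2(G,A)\to L^2(G,H\otimes A)$ by $(V_\eta h)(t)=\eta(t)\otimes h(t)$, and put
\[
m_\varphi(x)=V_\xi^*(1_H\otimes x)V_\eta\quad\text{for }x\in\LL(L^2(G,A)).
\]
This map multiplies a kernel in $C_c(G\times G,A)$ by $\varphi(t^{-1}r)$, and it is strictly continuous on bounded sets. So it depends only on $\varphi$, and does so linearly. It is also a $C_0(G)$-bimodule map, and hence acts in the same way on every adjointable operator with a continuous kernel. In the next proof, the final passage from bounded nets to arbitrary nets is modelled on \cite{hk}. The new point is the estimate \eqref{eq-est}, since $x$ is not yet known to lie in any crossed product.

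\begin{prop}\label{prop-AP}
If $G$ has the approximation property, then $R(A)=A\rtimes G$ for every system $A$.
\end{prop}

\begin{proof}
We first show that $m_\varphi(R(A))\subset A\rtimes G$ when $\varphi$ has compact support. By \eqref{eq-lower} it suffices to consider the operators $T_k^*xT_l$, with $x\in R(A)$ and $T_k$, $T_l$ as in \eqref{eq-Tk}. Since $x$ is equivariant, $T_k^*xT_l$ has kernel $\alpha_t(\kappa(t^{-1}r))$, where $\kappa(s)=\langle k,s\cdot(xl)\rangle$. Applying $m_\varphi$ replaces $\kappa$ by $\varphi\kappa\in C_c(G,A)$, which gives the claim.

Fix $f\in C_c(G)$ with $f\geq0$ and $\int f=1$. For a bounded continuous function $\eta$ on $G$, write $\eta^f(r)=\int f(s)\eta(rs)\,ds$. If $(\xi,\eta)$ represents $\varphi$ as in \eqref{eq-HS}, then $(\xi,\eta^f)$ represents $\varphi^f$. Moreover
\begin{equation}\label{eq-equi}
\|\eta^f(rs)-\eta^f(rs')\|\leq\|\lt_sf-\lt_{s'}f\|_1\|\eta\|_\infty.
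\end{equation}

Let $\Omega$ be the open unit ball of $M_0A(G)$, and represent each $\varphi\in\Omega$ by maps $\xi_\varphi,\eta_\varphi$ into the unit ball of some $H_\varphi$. We let $G$ act on functions on $\Omega\times G$ by $(u_s\zeta)(\varphi,r)=\zeta(\varphi,rs)$. Let $B$ be the system of bounded scalar functions on which this action is norm continuous. Put $\zeta(\varphi,r)=\eta_\varphi^f(r)$. By \eqref{eq-equi}, the uniformly closed span $E$ of the functions $u_s(\zeta)b$, for $s\in G$ and $b\in B$, is a Hilbert $B$-module with a compatible action. So $E\otimes A$ is an $A$--$(B\otimes A)$ bimodule.

Fix $x\in R(A)$, $a\in A$ and $\varepsilon>0$. By \eqref{eq-compact}, there are finitely many $s_j\in G$, $a_j\in A$ and $y_j\in R(B\otimes A)$ such that
\[
\Big\|x\,i(\zeta\otimes a)-\sum_ji(u_{s_j}\zeta\otimes a_j)y_j\Big\|<\varepsilon.
\]
Apply the homomorphism $B\otimes A\to A$ given by evaluation at $(\varphi,e)$. It turns $E\otimes A$ into $H'\otimes A$ for a closed subspace $H'$ of $H_\varphi$. It turns $x$ into $1\otimes x$, and $i(u_s\zeta\otimes a)$ into $V_{\eta_\varphi^f(\cdot\,s)}i(a)$. Now multiply on the left by the contraction $V_{\xi_\varphi}^*$. Since $V_{\xi_\varphi}^*V_{\eta_\varphi^f(\cdot\,s)}=\varphi^f(s)1$, we obtain
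\begin{equation}\label{eq-est}
\|m_{\varphi^f}(x)i(a)\|\leq\varepsilon+\sum_j|\varphi^f(s_j)|\,\|a_j\|\,\|y_j\|\quad\text{for all }\varphi\in\Omega.
\end{equation}

Each functional $\varphi\mapsto\varphi^f(s)$ is integration against an element of $L^1(G)$. So \eqref{eq-est} shows that the linear map $\Phi(\varphi)=m_{\varphi^f}(x)i(a)$ is weak*-to-norm continuous on bounded sets. Let $\omega$ be a bounded functional on $\LL(L^2(G,A))$ which vanishes on $A\rtimes G$. By the Krein--\v Smulian theorem, $\omega\circ\Phi$ is weak* continuous. It vanishes on $A(G)\cap C_c(G)$ by the first paragraph, and hence it vanishes at $1$. Thus $x\,i(a)=\Phi(1)$ belongs to $A\rtimes G$. The result follows from (R1) and \eqref{eq-lower}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-conv}}\label{ss-end}

Theorem~\ref{thm-nat} shows that (2) implies (1). In view of Propositions~\ref{prop-iso} and~\ref{prop-AP}, it remains to deduce (2) from the assumption that $R(A)=A\rtimes G$ for every object $A$.

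Let $A_0$ be the set of square-integrable $a\in A$ with $\Lambda(a)\in Z_F(A)$. Since $Z_F(A)$ is a nondegenerate left $(A\rtimes G)$-module, $A_0$ is an invariant left ideal. We now argue as in \cite{meyer}. For $z\in Z_F(A)$ and $k,h\in C_c(G,A)$, equivariance of $z^*$ gives
\[
z^*T_kh=\int_G\alpha_r(z^*k)h(r)\,dr.
\]
So $a=(z^*k)^*$ belongs to $A_0$, and $\Lambda(a)=T_k^*z$. These operators span a dense subspace of $Z_F(A)$. The elements $z^*k$ span a dense subspace of $A$, because $[Z_F(A)^*L^2(G,A)]$ contains $[F(A)A]=A$. Thus $A_0$ makes $A$ a proper system with $Z(A)=Z_F(A)$. It has $I(A)=R(A)=A\rtimes G$ and $\Fix A=F(A)$. Finally, \eqref{eq-ZF} gives
\[
F(X)=[Z_F(A)^*Z_F(A)F(X)]=[Z(A)^*i(X)Z(B)]=\Fix X.\qed
\]

\section{Discrete groups and invariant Roe algebras}\label{sec-roe}

Suppose now that $G$ is discrete. For a system $A$, let $\ell^\infty(G)$ act on $\ell^2(G,A)$ by multiplication, and consider the $C^*$-algebras
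\[
U(A)=[i(A)\ell^\infty(G)\rho(G)],\qquad U^G(A)=U(A)\cap\LL^G(\ell^2(G,A)).
\]
We always have $A\rtimes G\subset U^G(A)$. The algebra $U(\C)$ is the uniform Roe algebra, and the equality $U^G(\C)=C_r^*(G)$ is Roe's invariant translation approximation property \cite{roe}. Zacharias studied a version with operator-space coefficients and trivial actions, and showed that for exact groups it is equivalent to the approximation property \cite{zacharias}. The version with $C^*$-dynamical coefficients is exactly what the last assertion of Theorem~\ref{thm-conv} requires.

\begin{thm}\label{thm-roe}
For a discrete group $G$, the following are equivalent:
\begin{enumerate}
\item every fixed-point functor on a large category of systems is naturally isomorphic to $\RCP$;
\item every fixed-point functor on the semi-comma category for $T=G$ is naturally isomorphic to $\RCP$;
\item $U^G(A)=A\rtimes G$ for every system $A$.
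\end{enumerate}
\end{thm}

The proof shows that $U^G$ is the largest possible $R$.

\begin{lemma}\label{lem-upper}
For every fixed-point functor on a large category and every system $A$, we have $R(A)\subset U^G(A)$.
\end{lemma}

\begin{proof}
Represent $A$ faithfully and nondegenerately on $H$, so that $\LL(\ell^2(G,A))$ acts faithfully on $\ell^2(G,H)$. Let $A$ act on $K=H\otimes\ell^2$ in the first factor. Let $\Omega$ be the set of functions from $G$ to the unit ball of $K$, and let $B=\ell^\infty(\Omega\times G)$. On bounded functions $\Omega\times G\to K$, define
\[
(u_s\zeta')(\eta,r)=\zeta'(\eta,rs),\qquad(a\cdot\zeta')(\eta,r)=\alpha_r(a)\zeta'(\eta,r),
\]
and let $G$ act on $B$ by the first formula. Put $\zeta(\eta,r)=\eta(r)$. Then $[A\cdot u_G(\zeta)B]$ is an $A$--$B$ bimodule.

Fix $x\in R(A)$, $a\in A$ and $\varepsilon>0$. We apply \eqref{eq-compact} to $x\,i(a\cdot\zeta)$ and evaluate at $(\eta,e)$, as in the proof of Proposition~\ref{prop-AP}. This gives finitely many $a_j\in A$ and $s_j\in G$, independent of $\eta$, and operators $y_{j,\eta}$ on $\ell^2(G)$, such that
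\begin{equation}\label{eq-roe}
\Big\|x\,i(a)V_\eta-\sum_ji(a_j)V_{\eta(\cdot\,s_j)}y_{j,\eta}\Big\|\leq\varepsilon\quad\text{for all }\eta\in\Omega.
\end{equation}
Here $V_\eta:\ell^2(G)\to\ell^2(G,K)$ is given by $(V_\eta h)(t)=h(t)\eta(t)$.

Let $\mathcal N=\sum_ji(a_j)\ell^\infty(G)\rho_{s_j}\subset U(A)$. It consists of the bounded operators on $\ell^2(G,H)$ whose $(t,ts)$ entry lies in the span of $\{\alpha_t(a_j):s_j=s\}$ for all $s$ and $t$. So $\mathcal N$ is weak* closed. A normal functional $\omega$ of norm one has the form $\omega(z)=\langle g,(z\otimes1)k\rangle$ for unit vectors $g,k\in\ell^2(G,K)$. If $\omega$ annihilates $\mathcal N$, then $\langle g(t),\alpha_t(a_j)k(ts_j)\rangle=0$ for all $t$ and $j$.

Write $k=V_\eta h$, where $h(t)=\|k(t)\|$ and $\eta(t)$ is $k(t)/h(t)$, or $0$ if $k(t)=0$. Then $g$ is orthogonal to the range of each $i(a_j)V_{\eta(\cdot\,s_j)}$, and \eqref{eq-roe} gives $|\omega(x\,i(a))|\leq\varepsilon$. By the Hahn--Banach theorem, the distance from $x\,i(a)$ to $\mathcal N$ is at most $\varepsilon$. Hence $x\,i(a)\in U(A)$, and (R1) finishes the proof.
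\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-roe}]
If (3) holds, then Lemma~\ref{lem-upper} and \eqref{eq-lower} give $R(A)=A\rtimes G$. So (1) follows from \S\ref{ss-end} and Theorem~\ref{thm-nat}. Clearly (1) implies (2).

To prove that (2) implies (3), we construct a fixed-point functor from $U^G$. Let $X$ be an $A$--$B$ bimodule, $x\in U^G(A)$ and $\xi\in X$. A check on the generators of $U(A)$ shows that $x\,i(\xi)\in[i(X)U(B)]$. Hence
\begin{equation}\label{eq-UG}
i(X)^*U^G(A)i(X)\subset U^G(B).
\end{equation}
Moreover, an approximate identity of $\K(X)$ made of finite sums of rank-one operators exhibits $x\,i(\xi)$ as a norm limit of finite sums $\sum_ki(\xi_k)i(\xi_k')^*x\,i(\xi)$. So $x\,i(\xi)\in[i(X)U^G(B)]$. Since $i(A)$ contains an approximate identity for $U^G(A)$, it follows that $U^G$ satisfies (R1) and (R2).

On the semi-comma category, define
\[
F(A)=[Z(A)^*U^G(A)Z(A)],\qquad F(X)=[Z(A)^*i(X)U^G(B)Z(B)].
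\]
Each $F(A)$ contains $\Fix A$ and so is nondegenerate, and (F2) is clear. Since $[Z(B)Z(B)^*]=B\rtimes G$ contains an approximate identity for $U^G(B)$, (R2) gives
\[
[F(X)F(Y)]=[Z(A)^*i(X)U^G(B)i(Y)U^G(C)Z(C)]=F(X\otimes_BY).
\]
For full $X$ we have $[i(X)^*(A\rtimes G)i(X)]=B\rtimes G$, and so $[F(X)^*F(X)]=F(B)$. Thus $F$ is a fixed-point functor.

To compute its algebras $R(A)$, choose the object $\Ind A$ whose dense subalgebra is $C_c(G,A)$. For $g\in C_c(G,A)$ and $k\in L_A$ we have $\Lambda(g)^*i(k)=T_{g^*\cdot k}$. Therefore $[Z(\Ind A)^*i(L_A)]=A\rtimes G$, and
\[
Z_F(A)=[U^G(A)Z(A)],\qquad R(A)=U^G(A)
\]
for every object $A$. If (2) holds, then Proposition~\ref{prop-iso} gives $U^G(A)=A\rtimes G$ for every object. Applying \eqref{eq-UG} to imprimitivity bimodules shows that this equality is preserved by Morita equivalence, so it holds for every system.
\end{proof}

\end{document}
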